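\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Koro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Bsp}[Theo]{Example}

\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\ed}{\operatorname{ext.dim}}
\newcommand{\gd}{\operatorname{gl.dim}}
\newcommand{\rd}{\operatorname{rep.dim}}
\newcommand{\Od}{\operatorname{Odim}}
\newcommand{\D}[1]{{\mathscr D}(#1)}
\newcommand{\Db}[1]{{\mathscr D}^b(#1)}
\newcommand{\modcat}{\mbox{\rm -mod}}
\newcommand{\lra}{\longrightarrow}

\title{\bf Oppermann dimensions and extension dimensions:\\ absolute bounds under derived equivalences}
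\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an algebraically closed field, the Oppermann dimensions of two derived equivalent finite dimensional algebras differ by at most two, however long the tilting complex is. The proof turns a $d$-dimensional family of complexes into a $(d-2)$-dimensional family of modules. It follows that a derived equivalence changes the extension dimension by at most two whenever Oppermann's lower bound meets one of the standard upper bounds. It also follows that every algebra derived equivalent to a smooth projective variety of dimension $n$ has extension dimension at least $n-2$.
\end{abstract}

\section{Introduction}
The extension dimension $\ed(A)$ of an algebra $A$, due to Beligiannis \cite{Bel}, is the least number of extensions needed to build all $A$-modules from a single one. It is the module-theoretic counterpart of Rouquier's dimension $\dim\Db{A}$ of the derived category \cite{R08}, and it equals the weak resolution dimension \cite{ZMH,ZZ}. The standard upper bounds for it are the global dimension $\gd(A)$, the number $\ell\ell(A)-1$, where $\ell\ell(A)$ is the Loewy length, and, for non-semisimple $A$, the number $\rd(A)-2$, where $\rd(A)$ is Auslander's representation dimension.

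The main general source of lower bounds is the method of Oppermann \cite{Opp}. One looks for a $d$-parameter family of modules whose $d$ first order deformations have nonzero Yoneda product. Ringel \cite{Rin} calls the largest such $d$ the \emph{Oppermann dimension} $\Od(A)$, and one has $\Od(A)\le\ed(A)$.

Neither dimension is a derived invariant, because a representation-finite algebra may be derived equivalent to a representation-infinite one. Zhang and Zheng \cite{ZZ} proved that
\begin{equation}\label{zz}
|\ed(A)-\ed(B)|\le \ell-1
\end{equation}
if $A$ and $B$ are related by a tilting complex of length $\ell$. Their argument turns a complex into a module by taking syzygies, and it loses one for each syzygy taken. This leads to the following question.

\emph{Does the loss really grow with the length of the tilting complex, or is it bounded by an absolute constant?}

For the Oppermann dimension we answer this question for all algebras. Throughout, algebras are finite dimensional over an algebraically closed field $k$.

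\begin{Theo}\label{main-od}{\rm (Corollary \ref{od-der})}
If $A$ and $B$ are derived equivalent, then $|\Od(A)-\Od(B)|\le 2$.
\end{Theo}

A derived equivalence sends a family of modules to a family of complexes. Oppermann's method applies to complexes too, but it then bounds $\dim\Db{A}$ and not $\ed(A)$. The new step is a way back from complexes to modules that takes no syzygies. Let $X$ be a complex depending on parameters $t_1,\dots,t_d$. The direct sum of its truncations $\tau_{\le j}X$ is a module with two commuting nilpotent endomorphisms: the inclusion $x$ of each truncation into the next, and the differential $y$. We let $t_1$ act as $t_1+x$ and $t_2$ as $t_2+y$. We show that the resulting family of modules satisfies Oppermann's condition in the other $d-2$ parameters (Theorem \ref{fold}).

For the extension dimension this has the following consequence.

\begin{Theo}\label{main-ed}{\rm (Theorem \ref{ed-der})}
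Let $A$ and $B$ be derived equivalent non-semisimple algebras. Then
$$\Od(A)-2\le \ed(B)\le\min\{\gd(A),\ \ell\ell(A)-1,\ \rd(A)\}.$$
If $\Od(A)$ equals one of $\gd(A)$, $\ell\ell(A)-1$ and $\rd(A)-2$, then $|\ed(A)-\ed(B)|\le 2$.
\end{Theo}

The last hypothesis says that $\ed(A)$ can be computed in the usual way, by matching Oppermann's bound with a standard upper bound. It holds, for example, for the Beilinson algebras and for the tensor products of path algebras studied in \cite{Rin}. Nothing is assumed about $B$ or about the equivalence. We do not prove that $|\ed(A)-\ed(B)|\le 2$ for all derived equivalent algebras.

The third result concerns derived categories of varieties. A tilting bundle on a variety of dimension $n$ sends the points to modules, so Oppermann's method applies directly to its endomorphism algebra. A general tilting complex sends the points to complexes. In that case (\ref{zz}) may give nothing, and the inequality $\dim\Db{B}\le 2\ed(B)+1$ of Zheng and Huang \cite{ZH} gives $\ed(B)\ge (n-1)/2$. We obtain a bound which, for the varieties listed below, is within two of the true value.

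\begin{Theo}\label{main-geo}{\rm (Theorem \ref{geo} and Corollary \ref{toric})}
Let $Z$ be a smooth projective variety of dimension $n$, and let $B$ be an algebra with $\Db{B}\simeq\Db{\coh Z}$. Then $\ed(B)\ge n-2$. If $k=\mathbb C$ and $Z$ is a toric variety or a del Pezzo surface, then $\ed(B)\in\{n-2,n-1,n\}$.
\end{Theo}

The paper is organized as follows. Section 2 contains the definitions and restates Oppermann's condition in terms of Kodaira--Spencer classes. In Section 3 we construct the family of modules and prove Theorem \ref{main-od}. In Section 4 we prove Theorems \ref{main-ed} and \ref{main-geo}, and we compare them with (\ref{zz}) in an example.

\section{Preliminaries}
This section fixes notation and collects the facts about families that are used later.

\subsection{Extension dimensions and Oppermann dimensions}
Unadorned tensor products are over $k$, all functors are $k$-linear, and morphisms are composed from right to left. For an algebra $A$ we write $A\modcat$ for the category of finitely generated left $A$-modules and $\Db{A}$ for its bounded derived category. For a commutative $k$-algebra $S$ we put $A_S:=A\otimes S$, and $\D{A_S}$ is the derived category of all $A_S$-modules.

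For a complex $X$, the subcomplex $\tau_{\le j}X$ agrees with $X$ in degrees less than $j$, consists of the cocycles in degree $j$, and is zero in higher degrees.

For $T\in A\modcat$, put $[T]_1:=\add(T)$. Let $[T]_{n+1}$ consist of the direct summands of the modules $M$ that fit into an exact sequence $0\to M'\to M\to M''\to 0$ with $M'\in [T]_1$ and $M''\in[T]_n$. For $G\in\Db{A}$, the subcategories $\langle G\rangle_n$ are defined in the same way, using triangles and starting from $\langle G\rangle_1:=\add\{G[s]\mid s\in\mathbb Z\}$.

\begin{Def}(\cite{Bel,R08})
The \emph{extension dimension} $\ed(A)$ is the least $n$ such that $A\modcat=[T]_{n+1}$ for some module $T$. The \emph{dimension} $\dim\Db{A}$ is the least $n$ such that $\Db{A}=\langle G\rangle_{n+1}$ for some object $G$.
\end{Def}

Both numbers are at most $\ell\ell(A)-1$, so they are finite.

Let $S$ be a finitely generated commutative domain over $k$. An \emph{$A_S$-lattice} is a finitely generated $A_S$-module that is projective over $S$. For a closed point $a$ of $\Spec S$, let $k_a$ be the corresponding simple $S$-module. A bounded complex $L$ of lattices defines a triangle functor $L\otimes_S-$, and we write $L_a:=L\otimes_Sk_a$.

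If $S$ is smooth of dimension $d$, then $\Ext^*_S(k_a,k_a)$ is the exterior algebra on the tangent space $\Ext^1_S(k_a,k_a)$. We denote by $\varepsilon_a$ a generator of its one-dimensional part of degree $d$.

\begin{Def}\label{od-def}
Let $R=k[t_1,\dots,t_d]$. A bounded complex $L$ of $A_R$-lattices is a \emph{$d$-dimensional Oppermann complex} if the morphism
$$L\otimes_R\varepsilon_a:L_a\lra L_a[d]$$
is nonzero in $\Db{A}$ for a Zariski dense set of points $a\in k^d$. If $L$ is concentrated in degree $0$, it is an \emph{Oppermann lattice}. We denote by $\Od(A)$ the supremum of the dimensions of the Oppermann lattices, and by $\Od\Db{A}$ the supremum of the dimensions of the Oppermann complexes.
\end{Def}

For lattices this is Oppermann's condition \cite{Opp} in the form given in \cite[Section 6]{Rin}, where it is tested on the simple $R$-modules.

\subsection{Kodaira--Spencer classes}
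Let $S$ be a commutative $k$-algebra and $\partial$ a $k$-derivation of $S$. For an $A_S$-module $M$, let $E_\partial(M)$ be the $A$-module $M\oplus M$ with the $S$-action
$$s\cdot(m,m'):=(sm,\ sm'+\partial(s)m).$$
There is a natural exact sequence $0\to M\to E_\partial(M)\to M\to 0$. Applied termwise to a complex $X$, it defines the \emph{Kodaira--Spencer class}
$$\xi_\partial(X):X\lra X[1]\quad\mbox{in }\D{A_S}.$$
Give $E_\partial(S)$ the untwisted right action of $S$. Then $E_\partial(M)=E_\partial(S)\otimes_SM$. Thus $\xi_\partial(X)$ is obtained by tensoring $X$ with the Hochschild class of $\partial$ in $\Ext^1_{S\otimes S}(S,S)$. We use the following standard properties.

\begin{itemize}
\item[(K1)] The class $\xi_\partial$ is additive in $\partial$, and it commutes up to sign with every morphism $X\to Y[j]$ in $\D{A_S}$.
\item[(K2)] We have $\xi_\partial(T\otimes S)=0$ for each $A$-module $T$. A splitting is given by $m\otimes s\mapsto(m\otimes s,\ m\otimes\partial s)$.
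\item[(K3)] Let $\varphi:S'\to S$ be a homomorphism and $\partial'$ a derivation of $S'$ with $\partial\varphi=\varphi\partial'$. Then restriction along $\varphi$ sends $\xi_\partial$ to $\xi_{\partial'}$. The classes are also compatible with localization of $S$.
\end{itemize}

For derivations $\partial_1,\dots,\partial_d$ we write $\xi_i:=\xi_{\partial_i}$, and $\xi_1\cdots\xi_d(X):X\to X[d]$ for the product. On a ring with variables $t_i$, we always take $\partial_i=\partial/\partial t_i$.

\begin{Lem}\label{special}
Let $S$ be a finitely generated domain with fraction field $K$ and derivations $\partial_1,\dots,\partial_d$. For a closed point $a$, let $e_i\in\Ext^1_S(k_a,k_a)$ be the class of $E_{\partial_i}(k_a)$, that is, the tangent vector given by $\partial_i$. Let $L$ be a bounded complex of $A_S$-lattices.

$(1)$ The specialization of $\xi_i(L)$ at $a$ is $\pm L\otimes_Se_i$.

$(2)$ There is a nonempty open subset $U$ of $\Spec S$ such that, for each closed point $a\in U$,
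$$L\otimes_S(e_1\cdots e_d)\ne0\quad\mbox{if and only if}\quad \xi_1\cdots\xi_d(L\otimes_SK)\neq 0.$$
\end{Lem}
\begin{proof}
(1) We have $k_a\otimes_SE_{\partial_i}(L)=(k_a\otimes_SE_{\partial_i}(S))\otimes_SL$. In $E_{\partial_i}(S)$ we have $(1,0)\cdot s=s\cdot(1,0)-(0,\partial_is)$. Hence the right $S$-module $k_a\otimes_SE_{\partial_i}(S)$ is $E_{-\partial_i}(k_a)$, and (1) follows.

(2) Let $Q\to L$ be a bounded above resolution by finitely generated projective $A_S$-modules. Then $H:=\Hom_{A_S}(Q,L)$ is a complex of finitely generated projective $S$-modules. The terms of $Q$ and $L$ are projective over $S$. Therefore $H\otimes_SK$ and $H\otimes_Sk_a$ compute the derived endomorphisms of $L\otimes_SK$ and of $L_a$.

Represent $\xi_1\cdots\xi_d(L)$ by a cocycle $c\in H^d$, and let $\delta:H^{d-1}\to H^d$ be the differential. After base change to a field, $c$ is a coboundary if and only if $\delta$ and $(\delta,c):H^{d-1}\oplus S\to H^d$ have the same rank. Both ranks take their generic values on a nonempty open set. Now apply (1).
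\end{proof}

\begin{Lem}\label{generic}
$(1)$ Let $L$ be a $d$-dimensional Oppermann complex and $K=k(t_1,\dots,t_d)$. Then $\xi_1\cdots\xi_d(L\otimes_RK)\ne0$.

$(2)$ Let $K=k(t_1,\dots,t_n)$, and let $X$ be a bounded complex of finitely generated $A_K$-modules. Suppose that $\xi_{r+1}\cdots\xi_n(X)\ne 0$ for some $0\le r<n$. Then $\Od\Db{A}\ge n-r$. If $X$ is a module, then $\Od(A)\ge n-r$.
\end{Lem}
\begin{proof}
(1) This follows from Lemma \ref{special}(2), because $e_1\cdots e_d$ is a nonzero multiple of $\varepsilon_a$.

(2) Put $R=k[t_1,\dots,t_n]$. We first show that every finitely generated $A_K$-module $V$ is the generic fibre of an $A_R$-lattice. Write $A=A_0\oplus\rad A$ with $A_0$ a semisimple subalgebra. Since $A_0$ is split, there are $A_0$-modules $W_j$ and a decomposition $V=\bigoplus_jW_j\otimes K$ over $A_0\otimes K$ such that
$$(\rad A)^jV=\bigoplus_{l\ge j}W_l\otimes K\quad\mbox{for all }j.$$
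Choose $0\ne f\in R$ such that $f\cdot\rad A$ preserves $\bigoplus_jW_j\otimes R$. Then $\bigoplus_jW_j\otimes f^{-j}R$ is an $A_R$-lattice with generic fibre $V$.

Choose such a lattice in each term of $X$. After rescaling these lattices by elements of $K$, they form a subcomplex $L$ with $L\otimes_RK=X$. By Lemma \ref{special}(2), we have $L\otimes_R(e_{r+1}\cdots e_n)\ne0$ on a nonempty open set $U\subseteq k^n$. Pick $(a_1,\dots,a_n)\in U$ and put
$$L':=L/(t_1-a_1,\dots,t_r-a_r)L.$$
This is a complex of lattices over $k[t_{r+1},\dots,t_n]$. The subspace $t_1=a_1,\dots,t_r=a_r$ meets $U$ in a dense open set. At each of its points, the extensions $e_{r+1},\dots,e_n$ are extensions of modules over $k[t_{r+1},\dots,t_n]$, and they form a basis of the tangent space. Hence $L'$ is an Oppermann complex of dimension $n-r$. It is a lattice if $X$ is a module.
\end{proof}

The next lemma is Oppermann's lower bound \cite{Opp}. We recall the argument in the present notation.

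\begin{Lem}\label{opp}
For every algebra $A$ we have $\Od(A)\le\ed(A)$.
\end{Lem}
\begin{proof}
Let $L$ be an Oppermann lattice over $R=k[t_1,\dots,t_d]$ with $d\ge1$, and suppose that $A\modcat=[T]_d$. Let $Q$ be a resolution of $T$ by finitely generated projective modules. Choose $0\ne f\in R$ such that the cokernels of the differentials of $\Hom_A(Q,L_f)$ starting in degrees at most $d$ are free over $R_f$. Choose a point $a$ with $f(a)\ne0$ and $L\otimes_R\varepsilon_a\ne0$.

For $j\le d$, each element of $\Ext^j_A(T,L_a)$ is the specialization of an element of $\Ext^j_{A_{R_f}}(T\otimes R_f,L_f)$. By (K1), (K2) and Lemma \ref{special}(1), it is annihilated by each class $L\otimes_Re_i$.

Induction on $r$, using the long exact sequences, now shows that any product of $r$ of these classes annihilates $\Ext^j_A(M,L_a)$ whenever $M\in[T]_r$ and $j+r\le d$. Apply this to the identity of $M=L_a$, with $j=0$ and $r=d$. We get $L\otimes_R\varepsilon_a=0$, a contradiction.
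\end{proof}

\section{Oppermann dimensions}
In this section we prove Theorem \ref{main-od}. The first subsection passes from complexes to modules, and the second applies this to derived equivalences.

\subsection{From families of complexes to families of modules}
Let $d\ge3$, $K=k(t_1,\dots,t_d)$ and $P=K[x,y]$. Besides $\partial_1,\dots,\partial_d$, the ring $P$ has the derivations $\partial_x$ and $\partial_y$, with classes $\xi_x$ and $\xi_y$. We grade $A_P$ by $\mathbb Z^2$, with $A_K$ in degree $(0,0)$, $x$ in degree $(1,0)$ and $y$ in degree $(0,1)$.

Let $X$ be a bounded complex of finitely generated $A_K$-modules, and fix $b$ such that $X^i=0$ for $i>b$. Define a graded $A_P$-module $M(X)$ by
$$M(X)_{j,i}:=\begin{cases}(\tau_{\le j}X)^i&\mbox{if }j\le b+1,\\ 0&\mbox{if }j>b+1.\end{cases}$$
Here $y$ acts by the differential of $\tau_{\le j}X$. The element $x$ acts by the inclusion $\tau_{\le j}X\subseteq\tau_{\le j+1}X$ for $j\le b$, and by zero for $j=b+1$. These two actions commute. Thus $M(X)$ is a truncated Rees module of the canonical filtration of $X$, and it is finite dimensional over $K$.

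Since $M(X)$ has a resolution by finitely generated graded projective modules, the Yoneda algebra $\Ext^*_{A_P}(M(X),M(X))$ is $\mathbb Z^2$-graded. Its part of degree $(0,0)$ is the Yoneda algebra of $M(X)$ in the category of graded modules. By the definition of $E_\partial$, the Kodaira--Spencer classes are homogeneous, with
\begin{equation}\label{degrees}
\deg\xi_i=(0,0),\qquad\deg\xi_x=(-1,0),\qquad\deg\xi_y=(0,-1).
\end{equation}

\begin{Lem}\label{recover}
If $\xi_1\cdots\xi_d(X)\ne0$ in $\D{A_K}$, then $\xi_1\cdots\xi_d(M(X))\ne0$ in $\D{A_P}$.
\end{Lem}
\begin{proof}
For a graded $A_P$-module $N$, we define a complex $C(N)$ of $A_K$-modules by splicing Koszul complexes. Put
$$C(N)^i:=N_{i+1,i}\oplus N_{i,i+1},$$
with differential
$$(u,v)\longmapsto(xw,yw),\qquad\mbox{where }w:=yu-xv\in N_{i+1,i+1}.$$
The square of this map is zero because $x$ and $y$ commute.

The functor $C$ is exact. By applying it termwise and taking total complexes, we get a triangle functor from the bounded derived category of graded $A_P$-modules to $\D{A_K}$. Since $\partial_ix=\partial_iy=0$, the elements $x$ and $y$ act diagonally on $E_{\partial_i}(N)$. Hence $C(E_{\partial_i}(N))=E_{\partial_i}(C(N))$, and $C$ sends $\xi_i(N)$ to $\pm\xi_i(C(N))$.

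Finally, $M(X)_{i+1,i}=X^i$ and $M(X)_{i,i+1}=0$ for all $i$, and $xy:X^i\to X^{i+1}$ is the differential of $X$. So $C(M(X))=X$. If $\xi_1\cdots\xi_d(M(X))$ were zero, it would be zero in the graded category by (\ref{degrees}). Applying $C$ would then give $\xi_1\cdots\xi_d(X)=0$.
\end{proof}

The next lemma bounds what is lost when one forgets the action of $x$ and $y$. It is the source of the constant $2$.

\begin{Lem}\label{koszul}
Let $\theta:N\to N'$ be a morphism in $\D{A_P}$ whose restriction to $\D{A_K}$ is zero. Then $\xi_x\xi_y(N')\circ\theta=0$.
\end{Lem}
\begin{proof}
Put $P^e:=P\otimes_KP$. The derivations $\partial_x$ and $\partial_y$ are $K$-linear, so $\xi_x\xi_y$ is obtained by tensoring with a morphism $P\to P[2]$ in $\D{P^e}$. The $P^e$-module $P$ has the Koszul resolution
$$0\lra P^e\lra P^e\oplus P^e\lra P^e\lra P\lra0.$$
Hence every morphism $P\to P[2]$ factors as $P\to P^e[2]\to P[2]$. It follows that $\xi_x\xi_y$ factors through a natural transformation
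$$\omega_N:N\lra (P\otimes_KN)[2].$$
By naturality, $\omega_{N'}\circ\theta=(P\otimes_K\theta)[2]\circ\omega_N$. The morphism $P\otimes_K\theta$ depends only on the restriction of $\theta$ to $\D{A_K}$, so it is zero.
\end{proof}

Let $S$ be the localization of $k[t_1,\dots,t_d,x,y]$ at the prime ideal $(x,y)$. It is also the localization of $P$ at its maximal ideal $(x,y)$. So the $A_S$-modules of finite length are the $A_P$-modules that are finite dimensional over $K$ and on which $x$ and $y$ act nilpotently. The $\Ext$-groups over $A_P$ between such modules are annihilated by a power of $(x,y)$. They are therefore the same as the $\Ext$-groups over $A_S$, and by (K3) so are the Kodaira--Spencer classes.

The ring $S$ has an automorphism $\sigma$ given by
$$\sigma(t_1)=t_1+x,\qquad\sigma(t_2)=t_2+y,$$
and fixing $t_3,\dots,t_d,x,y$. Let $M(X)^\sigma$ be the $A$-module $M(X)$ on which each $s\in S$ acts as $\sigma(s)$. We define $V(X)$ to be the restriction of $M(X)^\sigma$ to $A_K$. It is finite dimensional over $K$, since $M(X)^\sigma$ has finite length over $S$.

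\begin{Theo}\label{fold}
If $\xi_1\cdots\xi_d(X)\ne0$, then the $A_K$-module $V(X)$ satisfies $\xi_3\cdots\xi_d(V(X))\ne0$.
\end{Theo}
\begin{proof}
Write $M=M(X)$, and suppose that $\xi_3\cdots\xi_d(V(X))=0$. By (K3), this class is the restriction of $\xi_3\cdots\xi_d(M^\sigma)$ to $A_K$. Lemma \ref{koszul} gives
$$\xi_x\xi_y\xi_3\cdots\xi_d(M^\sigma)=0.$$
Twisting by $\sigma$ is an autoequivalence. By (K3), it sends $\xi_{\sigma\partial\sigma^{-1}}(M)$ to $\xi_\partial(M^\sigma)$ for each derivation $\partial$ of $S$. Evaluating on the variables, we find
$$\sigma\partial_x\sigma^{-1}=\partial_x-\partial_1,\qquad
\sigma\partial_y\sigma^{-1}=\partial_y-\partial_2,\qquad
\sigma\partial_i\sigma^{-1}=\partial_i.$$
Hence, by (K1),
$$(\xi_x-\xi_1)(\xi_y-\xi_2)\,\xi_3\cdots\xi_d=0\quad\mbox{in }\Ext^d_{A_P}(M,M).$$
Expand this product. By (\ref{degrees}), its four terms are homogeneous of the distinct degrees $(-1,-1)$, $(-1,0)$, $(0,-1)$ and $(0,0)$. So each term is zero. The term of degree $(0,0)$ is $\xi_1\xi_2\xi_3\cdots\xi_d(M)$, and its vanishing contradicts Lemma \ref{recover}.
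\end{proof}

\subsection{Variance of Oppermann dimensions under derived equivalences}

\begin{Theo}\label{od-complex}
For every algebra $A$ we have
$$\Od(A)\le\Od\Db{A}\le\Od(A)+2.$$
\end{Theo}
\begin{proof}
The first inequality holds by definition. For the second, let $L$ be an Oppermann complex of dimension $d$. We may assume that $d\ge3$. By Lemma \ref{generic}(1), its generic fibre $X$ satisfies $\xi_1\cdots\xi_d(X)\ne0$. By Theorem \ref{fold}, we have $\xi_3\cdots\xi_d(V(X))\ne0$. Lemma \ref{generic}(2) now gives $\Od(A)\ge d-2$.
\end{proof}

\begin{Lem}\label{transfer}
Let $T$ be a bounded complex of finite dimensional $B$-$A$-bimodules that is perfect over $A$. If the functor $T\otimes^{\mathbf L}_A-:\Db{A}\to\Db{B}$ is faithful, then $\Od\Db{A}\le\Od\Db{B}$.
\end{Lem}
\begin{proof}
Replace $T$ by a projective bimodule resolution, truncated at a sufficiently high syzygy. We may thus assume that all terms of $T$ are projective right $A$-modules. If $L$ is an Oppermann complex for $A$, then $T\otimes_AL$ is a bounded complex of $B_R$-lattices. Moreover, $(T\otimes_AL)\otimes_R\varepsilon_a$ is the image of $L\otimes_R\varepsilon_a$ under $T\otimes_A-$. So $T\otimes_AL$ is an Oppermann complex of the same dimension.
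\end{proof}

\begin{Koro}\label{od-der}
If $A$ and $B$ are derived equivalent, then $\Od\Db{A}=\Od\Db{B}$ and $|\Od(A)-\Od(B)|\le2$.
\end{Koro}
\begin{proof}
By Rickard's theorem \cite{Ric}, there are equivalences in both directions that are given by two-sided tilting complexes. Lemma \ref{transfer} gives the equality. If $d$ is the common value, then both $\Od(A)$ and $\Od(B)$ lie between $d-2$ and $d$ by Theorem \ref{od-complex}.
\end{proof}

\section{Extension dimensions}
In this section we prove Theorems \ref{main-ed} and \ref{main-geo}. The lower bounds come from Section 3, and the upper bounds from the dimension of the derived category.

\subsection{Variance of extension dimensions under derived equivalences}
We need an auxiliary comparison. Its proof combines the ghost lemma (see \cite{Bel,R08}) with Deligne's d\'ecalage of a filtered complex, which reduces the argument to finitely many shifts of a generator.

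\begin{Lem}\label{upper}
For every algebra $A$ we have $\ed(A)\le\dim\Db{A}$.
\end{Lem}
\begin{proof}
Let $\Db{A}=\langle G\rangle_{n+1}$, and put
$$\mathcal G:=\{\tau_{\le r}(G[s])\mid 0\le r\le n,\ s\in\mathbb Z\}.$$
Only finitely many members $G'$ of $\mathcal G$ have nonzero cohomology in some degree at least $-n$. For each of these, choose a resolution $Q$ by finitely generated projective modules. Let $N$ be the direct sum of $A$ and of the cokernels of all the maps $Q^{-i-1}\to Q^{-i}$ with $0\le i\le n$. Then, for $G'\in\mathcal G$, $W\in A\modcat$ and $0\le i\le n$, every morphism $G'\to W[i]$ factors through $h[i]$ for some homomorphism $h:N\to W$.

Let $V=V_0$ be an $A$-module. Choose exact sequences
$$0\lra V_{i+1}\lra N_i\lra V_i\lra0\qquad(0\le i\le n)$$
in which $N_i\to V_i$ is a right $\add(N)$-approximation. Let $g_i:V_i[i]\to V_{i+1}[i+1]$ be the connecting morphisms. By the choice of $N$,
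\begin{equation}\label{ghost}
g_i\circ\Hom(G',V_i[i])=0\quad\mbox{for all }G'\in\mathcal G.
\end{equation}

We claim that $g_n\cdots g_0=0$. In the derived category, $V$ is a direct summand of a complex $Y$ with subcomplexes $0=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_{n+1}=Y$ such that $Y_j/Y_{j-1}\in\langle G\rangle_1$. Put $Y_j=0$ for $j<0$ and $Y_j=Y$ for $j>n+1$. Define a subcomplex $Y'$ by
$$Y'^{\,p}:=\{u\in Y^p_{n+1-p}\mid du\in Y^{p+1}_{n-p}\}.$$
It contains $\tau_{\le0}Y$, through which $V\to Y$ factors. So $V$ is a direct summand of $Y'$. The $j$-th quotient of the filtration $(Y'\cap Y_j)_j$ is $\tau_{\le n+1-j}(Y_j/Y_{j-1})$, which lies in $\add(\mathcal G)$.

Let $\pi:Y'\to V$ be a retraction. By (\ref{ghost}) and induction, $g_{j-1}\cdots g_0\pi$ factors through $Y'/(Y'\cap Y_j)$ for $1\le j\le n+1$. The case $j=n+1$ proves the claim.

By the claim, $V$ is a direct summand in $\Db{A}$ of the complex $N_\bullet=(N_n\to\dots\to N_0)$, placed in degrees $-n,\dots,0$. For an object $W$ of $\Db{A}$ with no cohomology in positive degrees, let $Z^0(W)$ be the module of $0$-cocycles in a resolution of $W$ by finitely generated injective modules. Up to injective summands, it is well defined and additive, and we have $Z^0(V)=V$ and $Z^0(N_i[i])=\Omega^{-i}N_i$.

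A triangle $W'\to W\to W''\to W'[1]$ of such objects is represented by a termwise split exact sequence of injective resolutions. Since $H^1(W')=0$, this gives an exact sequence
$$0\lra Z^0(W')\lra Z^0(W)\lra Z^0(W'')\lra 0.$$
Apply this to the filtration of $N_\bullet$ by its terms. We obtain $V\in[T]_{n+1}$ for
$$T=\Hom_k(A,k)\oplus\bigoplus_{i=0}^n\Omega^{-i}N.$$
This module does not depend on $V$, so $\ed(A)\le n$.
\end{proof}

\begin{Theo}\label{ed-der}
Let $A$ and $B$ be derived equivalent non-semisimple algebras. Then
\begin{align*}
\Od(A)-2&\le\Od\Db{A}-2\le\ed(B)\\
&\le\dim\Db{A}\le\min\{\gd(A),\ \ell\ell(A)-1,\ \rd(A)\}.
\end{align*}
If $\Od(A)$ equals one of $\gd(A)$, $\ell\ell(A)-1$ and $\rd(A)-2$, then $|\ed(A)-\ed(B)|\le2$.
\end{Theo}
\begin{proof}
The first inequality is clear. By Corollary \ref{od-der}, Theorem \ref{od-complex} and Lemma \ref{opp},
$$\Od\Db{A}-2=\Od\Db{B}-2\le\Od(B)\le\ed(B).$$
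By Lemma \ref{upper}, we have $\ed(B)\le\dim\Db{B}=\dim\Db{A}$. The three upper bounds for $\dim\Db{A}$ are due to Rouquier \cite{R06,R08}; see also \cite{KK}.

Each of $\gd(A)$, $\ell\ell(A)-1$ and $\rd(A)-2$ is an upper bound for $\ed(A)$ (see \cite{Bel,ZMH}). Under the last hypothesis, Lemma \ref{opp} therefore gives $\ed(A)=\Od(A)$. The inequalities just proved then give $\ed(A)-2\le\ed(B)\le\ed(A)+2$.
\end{proof}

\subsection{Algebras derived equivalent to varieties}

\begin{Theo}\label{geo}
Let $Z$ be a smooth projective variety of dimension $n$, and let $B$ be an algebra with $\Db{B}\simeq\Db{\coh Z}$. Then
$$n-2\le\Od(B)\le\ed(B)\le\dim\Db{\coh Z}.$$
\end{Theo}
\begin{proof}
By Theorem \ref{od-complex} and Lemmas \ref{opp} and \ref{upper}, it is enough to prove that $\Od\Db{B}\ge n$. We may assume that $n\ge1$.

Any two objects of $\Db{\coh Z}$ have only finitely many nonzero $\Ext$-groups, so $B$ has finite global dimension. Hence the image $\mathcal T$ of $B$ is a tilting complex on $Z$. By Keller's theorem \cite{Kel}, the functor $\RHom(\mathcal T,-)$ is an equivalence from the derived category of quasi-coherent sheaves to $\D{B}$. Here $B$ acts through its quasi-isomorphism with the opposite of the differential graded endomorphism algebra of $\mathcal T$.

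Let $\iota:U=\Spec S\to Z$ be a nonempty affine open subset with \'etale coordinates $t_1,\dots,t_n$. The functor $\iota_*$ is fully faithful on derived categories. Hence so is
$$\RHom(\mathcal T,\iota_*(-))\simeq L\otimes^{\mathbf L}_S-:\D{S}\lra\D{B},$$
where $L:=\RHom_U(\mathcal T|_U,\mathcal O_U)$. This is a complex of $B_S$-modules that is perfect over $S$, so we may represent it by a bounded complex of finitely generated $B_S$-modules. After shrinking $U$, its terms are lattices.

By faithfulness, $L\otimes_S\varepsilon_a\ne0$ for every closed point $a$ of $U$. The derivations $\partial_1,\dots,\partial_n$ give a basis of each tangent space. So Lemma \ref{special}(2) shows that $\xi_1\cdots\xi_n(X)\ne0$ for $X:=L\otimes_Sk(Z)$.

The field $k(Z)$ is a finite separable extension of $K=k(t_1,\dots,t_n)$. Therefore the multiplication map $k(Z)\otimes_KY\to Y$ splits naturally for $Y\in\D{B_{k(Z)}}$, and restriction to $\D{B_K}$ is faithful. By (K3), the class $\xi_1\cdots\xi_n(X)$ remains nonzero over $B_K$. Lemma \ref{generic}(2) now gives $\Od\Db{B}\ge n$.
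\end{proof}

Orlov \cite{Orl} conjectured that $\dim\Db{\coh Z}=\dim Z$. Over $\mathbb C$, this is proved for del Pezzo surfaces in \cite{BF} and for toric varieties in \cite{FH,HHL}. We obtain the following consequence.

\begin{Koro}\label{toric}
Let $Z$ be a smooth projective variety of dimension $n$ with $\dim\Db{\coh Z}=n$, for example a complex toric variety or del Pezzo surface. Then every algebra derived equivalent to $Z$ has extension dimension $n-2$, $n-1$ or $n$.
\end{Koro}

The final example compares our bounds with (\ref{zz}). It also shows that the dimensions really can change, in every dimension $n\ge 1$.

\begin{Bsp}
Let $A$ be the algebra with radical square zero whose quiver has the arrows $3\to2$, $4\to2$, $5\to2$ and $2\to1$. It is shown in \cite[Section 3.2]{ZZ} that $A$ is representation-finite, and that it has a tilting module of projective dimension $1$ whose endomorphism algebra $H$ is the path algebra of the same quiver.

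Consider the representation of this quiver over $k[t]$ with $k[t]^2$ at the vertex $2$ and $k[t]$ at the other vertices. Let the three incoming maps be given by the vectors $(1,0)$, $(0,1)$ and $(1,1)$, and let the outgoing map be $(u,v)\mapsto tu-v$. An automorphism of a free module of rank two that preserves these three lines is a scalar, while the kernel of the outgoing map moves with $t$. So the first order deformation at each point is nontrivial, and we have a one-dimensional Oppermann lattice for $H$.

Tensor products of Oppermann lattices are Oppermann lattices \cite[7.1]{Rin}, and $\gd(H^{\otimes n})=n$. Hence
$$\Od(H^{\otimes n})=\ed(H^{\otimes n})=n.$$
The algebras $A^{\otimes n}$ and $H^{\otimes n}$ are related by a tilting module of projective dimension $n$. For this equivalence, (\ref{zz}) gives only the lower bound $\ed(A^{\otimes n})\ge0$. Theorem \ref{main-od} gives $\Od(A^{\otimes n})\ge n-2$.

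For an upper bound, let $J$ be the radical of $A^{\otimes(n-1)}$. Then $J^n=0$. So the $J$-adic filtration of an $A^{\otimes n}$-module has at most $n$ layers, and these are modules over the representation-finite algebra $A\otimes(A^{\otimes(n-1)}/J)$. Altogether,
$$n-2\le\Od(A^{\otimes n})\le\ed(A^{\otimes n})\le n-1.$$
Thus the extension dimensions of $A^{\otimes n}$ and $H^{\otimes n}$ differ by $1$ or $2$ for every $n\ge1$, while the bound in (\ref{zz}) is $n$.
\end{Bsp}

\end{document}
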